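\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{quest}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}

\newcommand{\DB}{\mathrm{D^{b}}}
\newcommand{\DP}{\mathrm{D^{perf}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\tilde{X}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\id}{\mathrm{id}}

\title{\sc A short proof that wonderful resolutions give categorical crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abuaf proved that a variety with Gorenstein rational singularities has a weakly crepant categorical resolution whenever it has a wonderful resolution. We give a short proof of this theorem. We describe the category by asking that certain direct images do not change when poles are allowed along the exceptional divisors. Crepancy can be read off from this description, and admissibility follows from one vanishing lemma. The argument also applies to many sequences of blow-ups whose exceptional divisors are singular or non-reduced.
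\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a complex algebraic variety with Gorenstein rational singularities. Among the resolutions of $X$, the crepant ones are expected to have the smallest derived categories \cite{BO}, but often there are none. Kuznetsov \cite{kuz} proposed to look for a substitute inside the derived category of an arbitrary resolution. We use his notion in the form adopted in \cite{abuaf}.

\begin{defi}\label{catres}
A \emph{categorical resolution} of $X$ is an admissible subcategory $\T\subset\DB(\X)$, for some resolution $\pi:\X\to X$, such that $\pi^*P\in\T$ and $\pi_*\pi^*P\simeq P$ for all $P\in\DP(X)$. It is \emph{weakly crepant} if the left and right adjoints of $\pi_*|_{\T}$ agree on perfect complexes. In other words, for each $P\in\DP(X)$ there is an isomorphism
\[
\Hom(M,\pi^*P)\simeq\Hom(\pi_*M,P),
\]
natural in $M\in\T$.
\end{defi}

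Here \emph{admissible} means that $\T$ is a full triangulated subcategory whose inclusion has both adjoints. For a resolution with a single exceptional divisor $E$, Kuznetsov constructs such categories from suitable Lefschetz decompositions of $\DB(E)$ \cite[Section 4]{kuz}. Abuaf introduced \emph{wonderful resolutions} (Definition \ref{wonderful} below) in order to extend this construction to sequences of blow-ups. He obtained the following result, and applied it to Gorenstein determinantal varieties.

\begin{theo}[Main Theorem, {\cite[Theorem 3.1.2]{abuaf}}]\label{main}
If a variety with Gorenstein rational singularities has a wonderful resolution, then it has a weakly crepant categorical resolution.
\end{theo}

The proof in \cite{abuaf} is the only earlier one that we know. It first shows that all the intermediate exceptional divisors have rational singularities. It then decomposes the derived category of each exceptional divisor, by an induction on the number of blow-ups which requires vanishing theorems on their pairwise intersections. Finally, it assembles these decompositions using base change and Kuznetsov's result. The later constructions of Zhao \cite{zhao} and Fietz \cite{fietz} concern a single blow-up, and follow Kuznetsov's method.

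Our proof needs none of these three steps. Let $\X=X_n\to\cdots\to X_0=X$ be the resolution, let $F_j\subset\X$ be the total transform of the $j$-th exceptional divisor, and let $m_j$ be its discrepancy. We take for $\T$ the category of complexes $M$ such that, for each $j$, the maps
\[
M\to M(F_j)\to\cdots\to M(m_jF_j)
\]
become isomorphisms \emph{after direct image to $X_{j-1}$}. The divisors $F_1,\dots,F_{j-1}$ are pulled back from $X_{j-1}$, so the projection formula accounts for all interaction between different blow-ups. We never decompose $\DB(F_j)$, and we never intersect two exceptional divisors.

The category $\T$ turns out to be the one Abuaf constructed (Section \ref{comparison}), and the use of relative vanishing for this problem is his. The idea of cutting out a resolution by conditions along an exceptional divisor is Kuznetsov's. The comparison of $\pi_*M$ with $\pi_*(M\otimes\omega_{\X/X})$ as a test for crepancy underlies the \emph{weakly crepant neighbourhood} of Krug, Ploog and Sosna \cite[Section 4]{KPS}. Our contribution is to make this comparison one pole at a time over the intermediate varieties, which also gives a direct proof of admissibility.

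Section 2 extracts the only property of wonderful resolutions that we need. Section 3 proves the theorem for every sequence of blow-ups with this property. Section 4, which is not part of the proof, compares the two constructions and gives examples which are not wonderful.

\section{Wonderful resolutions and their discrepancies}

Varieties are reduced schemes of finite type over $\mathbb{C}$, and need not be proper. A normal variety is the disjoint union of its irreducible components, and dimensions are understood componentwise. Functors are derived, and $\mathrm{R}^ig_*$ denotes the $i$-th cohomology sheaf of $g_*$. For a Cartier divisor $D$ we write $M(D)=M\otimes\OO(D)$, and $g_*M(D)$ means $g_*(M(D))$. For proper $g$, the right adjoint $g^!$ of $g_*$ satisfies Grothendieck duality \cite{RD}:
\[
g_*\RHom(M,g^!N)\simeq\RHom(g_*M,N).
\]

Let $g:V\to W$ be a projective birational morphism of normal Gorenstein varieties. We denote by $K_g$ the divisor of the canonical rational section of $\omega_V\otimes g^*\omega_W^{-1}$. It is $g$-exceptional, it satisfies $K_{g\circ h}=K_h+h^*K_g$, and $g^!P\simeq (g^*P)(K_g)$ for perfect $P$. We use three standard facts.
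\begin{itemize}
\item[(A)] The fibres of $g$ are connected, and $\mathrm{R}^0g_*\OO_V(D)=\OO_W$ for every effective $g$-exceptional Cartier divisor $D$. Both statements come from the normality of $W$.
\item[(B)] If $V$ is smooth and $D$ is a $g$-nef Cartier divisor, then $\mathrm{R}^ig_*\OO_V(K_g+D)=0$ for $i>0$. This is relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{KMM}; relative bigness is automatic for a birational map.
\item[(C)] If $V$ is smooth and $W$ has rational singularities, then $K_g\geq0$ \cite[Corollary 5.24]{KM}.
\end{itemize}

\subsection{Towers of blow-ups}

By a \emph{tower} over $X$ we mean a resolution of the form
\[
\X=X_n\xrightarrow{\pi_n}X_{n-1}\to\cdots\to X_1\xrightarrow{\pi_1}X_0=X,
\]
where $\pi_j$ is the blow-up of a smooth, irreducible, nowhere dense closed subvariety $Y_j\subset X_{j-1}$. We write $\rho_j:\X\to X_j$ for the projection, and $\pi=\rho_0$. The scheme-theoretic preimages
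\[
E_j=\pi_j^{-1}(Y_j)\subset X_j,\qquad F_j=\rho_{j-1}^{-1}(Y_j)=\rho_j^*E_j\subset\X
\]
are effective Cartier divisors. We name the maps in the resulting square as follows:
\[
\xymatrix{
F_j\ar[r]^{i_j}\ar[d]_{q_j} & \X\ar[d]^{\rho_{j-1}}\\
Y_j\ar[r]^-{u_j} & X_{j-1}.}
\]

\begin{defi}[{\cite[Definition 2.1.2]{abuaf}}]\label{wonderful}
Consider a tower over a Gorenstein variety in which all the maps $E_j\to Y_j$ are flat. For $n=1$, it is \emph{wonderful} if $E_1$ is smooth. For $n\geq2$, it is \emph{wonderful} if:
\begin{enumerate}
\item each $X_j$ is Gorenstein;
\item the tower $\X\to X_1$ is wonderful;
\item for $1\leq k<n$, the centre $Y_{k+1}$ meets the total transform of $E_1$ in $X_k$ properly, along a smooth subscheme;
\item $F_1\to E_1$ is a wonderful resolution of the variety $E_1$, with $n-1$ steps.
\end{enumerate}
\end{defi}

\subsection{Discrepancies of the intermediate blow-ups}

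\begin{prop}\label{discrepancy}
A wonderful resolution of a variety with Gorenstein rational singularities has the following property:
\begin{itemize}
\item[$(\ast)$] $X_0,\dots,X_n$ are normal and Gorenstein, and $K_{\pi_j}=m_jE_j$ for some integers $m_j\geq0$.
\end{itemize}
\end{prop}

\begin{proof}
By items 1, 2 and 4, each $X_j$ is Gorenstein, each $E_j$ is reduced, and each $F_j$ is smooth.

The variety $X_0$ is normal. If $X_{j-1}$ is normal, so is $X_j\setminus E_j$. Moreover $X_j$ is regular at the generic points of the reduced Cartier divisor $E_j$. As $X_j$ is Cohen--Macaulay, it is normal by Serre's criterion.

By (A), the smooth divisor $F_j=\rho_{j-1}^{-1}(Y_j)$ is connected, hence prime. Its image $E_j$ is then prime too. Since $K_{\pi_j}$ is supported on $E_j$, we get $K_{\pi_j}=m_jE_j$ with $m_j\in\mathbb{Z}$, and $K_\pi=\sum_jm_jF_j$.

If $m_j\neq0$, then $E_j$ is $\pi_j$-exceptional, so $j$ is the least $t$ for which $\rho_t(F_j)$ is a divisor. The prime divisors $F_j$ with $m_j\neq0$ are therefore distinct, and (C) gives $m_j\geq0$.
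\end{proof}

\section{Categorical crepant resolutions and towers of blow-ups}

In this section we fix any tower with property $(\ast)$. The divisors $F_j$ may be singular or non-reduced, and may have common components.

\subsection{The category and its crepancy}

Let $I$ be the set of pairs $(j,a)$ with $1\leq j\leq n$ and $1\leq a\leq m_j$, ordered lexicographically. For $(j,a)\in I$, define
\[
\Phi_{j,a}:\DB(\X)\to\DB(Y_j),\qquad \Phi_{j,a}M=q_{j*}\,i_j^*\big(M(aF_j)\big).
\]
The sequence $0\to\OO_{\X}(-F_j)\to\OO_{\X}\to\OO_{F_j}\to0$ gives an exact triangle
\begin{equation}\label{triangle}
\rho_{j-1*}M((a-1)F_j)\longrightarrow\rho_{j-1*}M(aF_j)\longrightarrow u_{j*}\Phi_{j,a}M,
\end{equation}
whose second arrow is induced by the unit $\id\to i_{j*}i_j^*$. The functor $u_{j*}$ detects zero objects and isomorphisms. So the category described in the introduction is
\[
\T=\{M\in\DB(\X)\ :\ \Phi_{j,a}M=0\ \text{for all}\ (j,a)\in I\}.
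\]

\begin{theo}\label{general}
For any tower with property $(\ast)$, the variety $X$ has rational singularities and $\T$ is a weakly crepant categorical resolution of $X$.
\end{theo}

Together with Proposition \ref{discrepancy}, this proves Theorem \ref{main}. We deduce it from the next statement, which is proved in Sections \ref{secvan} and \ref{secadm}.

\begin{prop}\label{key}
We have $\pi_*\OO_{\X}\simeq\OO_X$ and $\pi^*\DP(X)\subset\T$, and $\T$ is admissible in $\DB(\X)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{general}]
By the proposition and the projection formula, only crepancy remains to be checked. Put $D_j=m_1F_1+\cdots+m_jF_j$, so that $D_0=0$ and $D_n=K_\pi$. For $M\in\T$, the triangles \eqref{triangle} show that
\[
\rho_{j-1*}M\longrightarrow\rho_{j-1*}M(m_jF_j)
\]
is an isomorphism. Since $D_{j-1}$ is pulled back from $X_{j-1}$, the same holds with $M(D_{j-1})$ in place of $M$. Pushing forward to $X$ gives $\pi_*M(D_{j-1})\simeq\pi_*M(D_j)$. Hence $\pi_*M\simeq\pi_*M(K_\pi)$, naturally in $M\in\T$. For $P\in\DP(X)$ we conclude that
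\begin{align*}
\Hom(M,\pi^*P)&\simeq\Hom(M(K_\pi),\pi^!P)\\
&\simeq\Hom(\pi_*M(K_\pi),P)\simeq\Hom(\pi_*M,P).\qedhere
\end{align*}
\end{proof}

\subsection{A vanishing lemma}\label{secvan}

\begin{lem}\label{vanishing}
We have $\rho_{j*}\OO_{\X}\simeq\OO_{X_j}$ for $0\leq j\leq n$. For $j\geq 1$, the natural map $\OO_{Y_j}\to q_{j*}\OO_{F_j}$ is an isomorphism, and
\[
q_{j*}\OO_{F_j}(aF_j)=0\qquad\text{for }1\leq a\leq m_j.
\]
\end{lem}

\begin{proof}
The first claim has the classical proof. The divisor $K_{\rho_j}=\sum_{t>j}m_tF_t$ is effective and $\rho_j$-exceptional, so $\rho_{j*}\OO(K_{\rho_j})\simeq\OO_{X_j}$ by (A) and (B). By duality,
\[
\rho_{j*}\OO_{\X}\simeq\RHom(\rho_{j*}\OO(K_{\rho_j}),\OO_{X_j})\simeq\OO_{X_j}.
\]

Now let $j\geq1$. Put $g=\rho_{j-1}$, and drop the index $j$ from $F,Y,m,q,u$. We have $F=\rho_j^*E_j$ and $K_g=K_{\rho_j}+mF$. The two direct images just computed and the projection formula give
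\[
g_*\OO(aF)\simeq\pi_{j*}\OO(aE_j)\simeq g_*\OO(K_{\rho_j}+aF)=g_*\OO\big(K_g-(m-a)F\big).
\]
The divisor $-F$ is $g$-nef, because $-E_j$ is $\pi_j$-ample. By (B), the complex $g_*\OO(aF)$ is therefore a sheaf for every $a\leq m$.

For $0\leq a\leq m$ we have $0\leq aF\leq K_g$, so this sheaf is $\OO_{X_{j-1}}$ by (A). For $a=-1$ it is the ideal of functions whose pull-back vanishes on $F=g^{-1}(Y)$. This is the ideal of $Y$, since $Y$ is reduced and $q$ is surjective. Both remaining claims follow, because $u_*q_*\OO_F(aF)$ is the cone of the natural map $g_*\OO((a-1)F)\to g_*\OO(aF)$.
\end{proof}

\subsection{Admissibility}\label{secadm}

The next lemma is a form of the standard projection argument for semi-orthogonal sequences \cite{bondal}. We prove it because we need both adjoints, without any properness assumption.

\begin{lem}\label{formal}
For $1\leq s\leq N$, let $\Phi_s:\mathcal{D}\to\mathcal{C}_s$ be an exact functor of triangulated categories, with left adjoint $\Lambda_s$ and right adjoint $\Psi_s$. Assume that each counit $\Phi_s\Psi_s\to\id$ is an isomorphism, and that $\Phi_s\Psi_t=0$ for $s<t$. Then $\mathcal{K}=\bigcap_s\ker\Phi_s$ is admissible.
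\end{lem}

\begin{proof}
Given $M_0\in\mathcal{D}$, define $M_1,\dots,M_N$ by completing the units to triangles
\[
M_t\to M_{t-1}\to\Psi_t\Phi_tM_{t-1}.
\]
The hypotheses give $\Phi_tM_t=0$, and $\Phi_sM_t\simeq\Phi_sM_{t-1}$ for $s<t$. Thus $M_N\in\mathcal{K}$. For $T\in\mathcal{K}$ we have $\Hom(T,\Psi_t(-))=0$, so $\Hom(T,M_N)\to\Hom(T,M_0)$ is bijective. Hence the inclusion of $\mathcal{K}$ has a right adjoint.

The functor $\Phi_t\Lambda_s$ is left adjoint to $\Phi_s\Psi_t$. So it vanishes for $s<t$, and each unit $\id\to\Phi_s\Lambda_s$ is an isomorphism. The same argument in the opposite categories, with the order reversed, gives the left adjoint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Lemma \ref{vanishing} gives $\pi_*\OO_{\X}\simeq\OO_X$. If $P\in\DP(X)$ and $P_j$ is its pull-back to $Y_j$, it also gives
\[
\Phi_{j,a}\pi^*P\simeq P_j\otimes q_{j*}\OO_{F_j}(aF_j)=0.
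\]
Thus $\pi^*P\in\T$.

It remains to check the hypotheses of Lemma \ref{formal}. Fix $(k,b)\in I$, put $g=\rho_{k-1}$, and drop the index $k$ from $F,Y,i,q,u$. The left and right adjoints of $\Phi_{k,b}$ are
\[
\Lambda_{k,b}G=(i_*q^*G)((1-b)F)[-1],\qquad\Psi_{k,b}G=(i_*q^!G)(-bF).
\]
They take $\DB(Y)$ to $\DB(\X)$. Indeed $Y$ is smooth and $F$ is Gorenstein, so $G$ is perfect and $q^!G$ differs from $q^*G$ by a line bundle and a shift.

Let $M=\Psi_{k,b}G$. By duality for $q$ and Lemma \ref{vanishing},
\begin{equation}\label{zero}
g_*M(aF)\simeq u_*\RHom\big(q_*\OO_F((b-a)F),G\big)=0\qquad\text{for }0\leq a<b.
\end{equation}
This formula determines $\Phi_{j,a}M$ for every $(j,a)\leq(k,b)$.

\smallskip
\emph{Case $j<k$.} By \eqref{zero} we have $g_*M=0$. As $F_j$ is pulled back from $X_{k-1}$, it follows that $g_*M(cF_j)=0$ for all $c\in\mathbb{Z}$. The map $\rho_{j-1}$ factors through $g$, so the first two terms of \eqref{triangle} vanish. Hence $\Phi_{j,a}M=0$.

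\smallskip
\emph{Case $j=k$ and $a<b$.} The first two terms of \eqref{triangle} vanish by \eqref{zero}. Hence $\Phi_{k,a}M=0$.

\smallskip
\emph{Case $j=k$ and $a=b$.} The counit $\Phi_{k,b}\Psi_{k,b}G\to G$ is the composite of the maps
\[
q_*i^*i_*q^!G\xrightarrow{\ \varepsilon\ }q_*q^!G\xrightarrow{\ \tau\ }G
\]
induced by the counits of $(i^*,i_*)$ and $(q_*,q^!)$. The first term of \eqref{triangle} vanishes by \eqref{zero}, so its second arrow
\[
\eta:g_*i_*q^!G\to g_*i_*i^*i_*q^!G
\]
is invertible. The unit--counit identity for $(i^*,i_*)$ gives $u_*(\varepsilon)\circ\eta=\id$, so $\varepsilon$ is invertible. Finally, duality identifies $\tau$ with the map obtained by applying $\RHom(-,G)$ to $\OO_Y\to q_*\OO_F$. It is invertible by Lemma \ref{vanishing}.

\smallskip
Lemma \ref{formal} now shows that $\T$ is admissible.
\end{proof}

This completes the proofs of Theorems \ref{general} and \ref{main}.

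\section{Conclusion: comparison and further examples}

\subsection{Comparison with Abuaf's category}\label{comparison}

By adjunction, $\omega_{F_j}$ equals $\OO_{F_j}((m_j+1)F_j+\sum_{t>j}m_tF_t)$ up to a line bundle pulled back from $Y_j$. The image of $\Psi_{j,a}$ is therefore
\[
i_{j*}\Big[q_j^*\DB(Y_j)\otimes\OO_{F_j}\Big((m_j+1-a)F_j+\sum_{t>j}m_tF_t\Big)\Big],
\]
which is the category called $A_{j,a-1}$ in \cite{abuaf}. Its left orthogonal is $\ker\Phi_{j,a}$, so $\T$ is Abuaf's category $D_{X_n}$. The three cases above say that the $\Psi_{j,a}$ are fully faithful with semi-orthogonal images. Thus we also recover the decomposition
\[
\DB(\X)=\langle A_{1,0},\dots,A_{1,m_1-1},\dots,A_{n,0},\dots,A_{n,m_n-1},\T\rangle
\]
of \cite[Proposition 3.2.4]{abuaf}.

\subsection{Existence results for hypersurfaces}

For hypersurfaces, the discrepancies in $(\ast)$ are easy to compute. The case of one blow-up with smooth exceptional divisor is treated in \cite{zhao}.

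\begin{cor}\label{hyper}
Let $X$ be a hypersurface in a smooth variety, and consider a tower over $X$ with $X_0,\dots,X_n$ normal. Let $c_j$ be the codimension of $Y_j$ in $X_{j-1}$, and let $\mu_j$ be the multiplicity of $X_{j-1}$ at the generic point of $Y_j$. If $\mu_j\leq c_j$ for all $j$, then $X$ has a weakly crepant categorical resolution.
\end{cor}

\begin{proof}
Blow up the ambient variety along the same centres. Each $X_j$ is then the strict transform of $X_{j-1}$, so it is a hypersurface in a smooth variety and is Gorenstein. Adjunction gives $K_{\pi_j}=(c_j-\mu_j)E_j$. Thus $(\ast)$ holds.
\end{proof}

\begin{exem}[Singularities of type $A_k$]
For $d\geq2$, the hypersurface $x_1^2+\cdots+x_d^2+y^{k+1}=0$ is resolved by repeatedly blowing up its only singular point. Here $\mu_j=2$ and $c_j=d$, so Corollary \ref{hyper} applies. For $k\geq3$ the second centre lies in $E_1$, and the tower is not wonderful. See \cite{fietz} for $k\leq2$.
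\end{exem}

\begin{exem}[Tangent varieties]
Let $X\subset\mathbb{P}^{6e+7}$, with $e\in\{1,2,4,8\}$, be the tangent variety of a member of the third row of the Tits--Freudenthal magic square. It is a quartic hypersurface, and $e=2$ corresponds to $\mathrm{Gr}(3,6)$. Abuaf shows in \cite[Section 2.2]{tits} that $X$ is resolved by two blow-ups with smooth centres of multiplicity $2$. The first centre has dimension $3e+3$. The second is the strict transform of the singular locus, and has dimension $5e+4$.

The divisor $E_1$ is non-reduced, so this tower is not wonderful. However, $X_0$ and $X_1$ are hypersurfaces which are smooth in codimension one, so they are normal. Corollary \ref{hyper} applies, with $m_1=3e+1$ and $m_2=e$. The main theorem of \cite{tits}, that these four varieties have weakly crepant categorical resolutions, thus follows from the geometric part of that paper.
\end{exem}

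Property $(\ast)$ remains a real restriction on a tower, and our argument does not settle the following problem, raised in the introduction of \cite{abuaf}.

\begin{quest}
Is there a weakly crepant categorical resolution for every variety with Gorenstein rational singularities?
\end{quest}

\end{document}
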